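\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cdisk}{\overline{\mathbb{D}}}
\newcommand{\ta}{\mathrm{Tag}}
\newcommand{\cml}{\mathrm{CML}}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tR}{\tilde R}
\newcommand{\ty}{\tilde y}
\newcommand{\tm}{\tilde m}
\newcommand{\tk}{\tilde k}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\begin{document}

\title[H\"older continuity of combinatorial models]{Uniform H\"older continuity of combinatorial models for spaces of polynomials}
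\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blokh, Oversteegen, Ptacek and Timorin proved that the mixed tag of a cubic dendritic polynomial depends continuously on the polynomial. We strengthen continuity to a combinatorial H\"older estimate, which holds uniformly on the entire connectedness locus of any degree $d$. If two polynomials with connected Julia sets are at distance less than $c(d)\,d^{-6000n}$, then their rational laminations agree on all angles of period and preperiod at most $n$, apart from at most $d-1$ periods. The number $d-1$ is sharp, and the distance has to be exponentially small in $n$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge 2$. Monic centered polynomials of degree $d$ form a copy of $\C^{d-1}$, which we equip with the Euclidean norm. Those with connected Julia sets form a compact set $\Mc_d$, the \emph{connectedness locus}. The external rays of $P\in\Mc_d$ are labeled by angles in $\R/\Z$, and $P$ acts on the labels by $\si_d(x)=dx$. All rays with rational angles land. The \emph{rational lamination} $\lambda(P)$ identifies two rational angles if their rays land at the same point. Combinatorial models of parameter spaces, starting with Thurston's model of the Mandelbrot set \cite{thu85}, are built from these data. We study how fast the data can change with $P$.

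\subsection{Tags of dendritic polynomials}
A polynomial $P\in\Mc_d$ is \emph{dendritic} if all its cycles are repelling. By Kiwi \cite{kiw04}, in this case $\lambda(P)$ generates a closed equivalence relation $\sim_P$ on the circle. Its classes are finite, and their convex hulls partition $\cdisk$. The quotient of the circle is a dendrite, onto which $J(P)$ is mapped by a monotone semiconjugacy. Thus each $z\in J(P)$ determines a class, whose convex hull is denoted by $G_{P,z}$.

Let $P$ be a cubic dendritic polynomial with marked critical points $\om_1$, $\om_2$, and let $\om_1^*$ be the co-critical point of $\om_1$. The \emph{mixed tag} of $P$ is
\[
\ta(P)=G_{P,\om_1^*}\times G_{P,P(\om_2)}\subset\cdisk\times\cdisk .
\]
The Main Theorem of Blokh, Oversteegen, Ptacek and Timorin \cite{bopt14,bopt19} states that two mixed tags are disjoint or equal, and that $\ta$ is a continuous map to the quotient space $\cml$ of their union. The points $\om_1^*$ and $P(\om_2)$ are global coordinates on the space of marked cubic polynomials \cite{bopt19}. We measure distances between marked polynomials in these coordinates.

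\subsection{A modulus of continuity}
The Euclidean distance between tags admits no uniform estimate. Already for $d=2$, if two parameter rays land at a Misiurewicz point, then nearby dendritic parameters have tags near either of the two angles. We therefore compare laminations angle by angle.

The \emph{period} of a rational angle is the length of the cycle of $\si_d$ into which it falls. Its \emph{level} is the maximum of its period and its preperiod. Say that two rational laminations are \emph{$n$-close} if there is a set $E$ of at most $d-1$ integers such that the laminations coincide on the angles of level at most $n$ whose periods are not in $E$. Put
\[
\Delta(\lambda,\lambda')=\inf\{d^{-n}\mid n\ge0,\ \lambda \text{ and }\lambda'\text{ are $n$-close}\}.
\]
We do not claim a triangle inequality for $\Delta$. However, $\Delta$ is positive on distinct dendritic laminations (Corollary~\ref{c:sep}).

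The same idea gives approximations of tags. Let $P$ be dendritic, and let $G$ be the convex hull of a $\sim_P$-class. Consider the chords disjoint from $G$ that join $\lambda(P)$-equivalent angles of level at most $n$ and of period not in $E$. Each of them cuts $\cdisk$ into two closed pieces. Let $V_{n,E}(G)$ be the intersection of the pieces containing $G$, and let $V_n(G)$ be the union of the sets $V_{n,E}(G)$ over all $E$ with at most $d-1$ elements. In the cubic case, set
\[
\ta_n(P)=V_n(G_{P,\om_1^*})\times V_n(G_{P,P(\om_2)}).
\]
This compact set is determined by $n$ and the marked lamination of $P$.

\begin{thmM}
For every $d\ge2$ there are constants $c,C>0$ with the following properties.
\begin{enumerate}
\item For every $P\in\Mc_d$ and $n\ge1$ there is a set $E$ of at most $d-1$ integers such that, for all $Q\in\Mc_d$ with $|Q-P|<c\,d^{-6000n}$, the laminations $\lambda(P)$ and $\lambda(Q)$ coincide on the angles of level at most $n$ whose periods are not in $E$. Hence
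\[
\Delta(\lambda(P),\lambda(Q))\le C\,|P-Q|^{1/6000}\qquad\text{for all }P,Q\in\Mc_d .
\]
\item If marked cubic dendritic polynomials $P$, $Q$ are at distance less than $c\,3^{-6000n}$, then $\ta(Q)\subset\ta_n(P)$. The sets $\ta_n(P)$ decrease to $\ta(P)$.
\item In {\rm(1)}, the number $d-1$ cannot be lowered, even for dendritic polynomials, and the exponent $1/6000$ cannot be replaced by a number greater than $1/2$.
\end{enumerate}
\end{thmM}

Part (2) contains the continuity of $\ta$; its version for all degrees is Theorem~\ref{t:tags}. Part (1) makes no assumption on cycles, recurrence, renormalization or local connectivity. The exponent is independent of $d$, but we have not optimized it, and we do not know its best value. We have nothing to add to the disjointness of tags proved in \cite{bopt14,bopt19}.

\subsection{Previous work}
A ray landing at a repelling periodic point is stable under small perturbations \cite{dh,gm93}. This lemma underlies the continuity results of Kiwi \cite{kiw05} and of \cite{bopt14,bopt19}. The size of the allowed perturbation depends on the polynomial, and it degenerates near parabolic parameters. Higher degree versions of the results of \cite{bopt14} appear in \cite{bopt20}. Blokh, Oversteegen, Timorin and Wang \cite{botw} constructed a coarser continuous model of all of $\Mc_3$. Recent work in this direction includes \cite{bot26a,bot26b} and Gao's paper \cite{gao26} on the continuity of the biaccessibility dimension. As far as we know, no rate of continuity valid on all of $\Mc_d$, or at all cubic dendritic polynomials, has been obtained before.

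The idea of discarding finitely many cycles, because only finitely many can be non-repelling, goes back at least to \cite{kiwi97}. The bound $d-1$ in the Main Theorem can be viewed as a quantitative counterpart of the Fatou--Shishikura inequality, which we do not use. We view periodic rays as curves in a quotient torus, as in the proof of the Pommerenke--Levin--Yoccoz inequality \cite{hub93}. We also borrow the argument of the Fine--Wilf periodicity lemma \cite{fw65}.

\subsection{Overview of the method}
Suppose that the rays of period $m$ are unstable in a small ball around $P$. Then, for some polynomial $R$ in the ball, a postcritical point lies on such a ray. As there are at most $d-1$ critical values, it suffices to show that rays of different periods, taken for two different polynomials in the ball, cannot pass through almost the same point.

Assume that they do, and follow both rays towards infinity. While they move at a definite speed, they stay together, and an area estimate bounds the duration of this stage. They cannot reach a definite potential together, since their angles differ. If they slow down, they are close to a periodic orbit. When this orbit is almost neutral, a theorem on chords of plane curves shows that the two periods are equal. When it is definitely repelling, the rays cross in the quotient torus, and we restart from the crossing. Such a restart can happen only once.

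\subsection{Organization of the paper}
Section~\ref{s:rays} contains basic estimates on external rays. In Section~\ref{s:slow}, we study the points where a periodic ray is slow. In Section~\ref{s:stab}, we separate rays of distinct periods and deduce their stability. The Main Theorem is proved in Section~\ref{s:appl}.

\section{External rays and their properties}\label{s:rays}

The letter $C$ denotes positive constants depending only on $d$. We write $B(z,\rho)$ for an open ball.

\subsection{Basic definitions}
Let $R$ be any monic centered polynomial of degree $d$. Let $g_R$ be its Green function, whose values we call \emph{potentials}, and let $g^*(R)$ be the maximum of $g_R$ over the critical values. The B\"ottcher function $\Phi_R(z)$ is holomorphic in $(R,z)$ on the set $\{g_R(z)>g^*(R)\}$.

For $t>0$ and $\zeta=t+2\pi ix$, follow the gradient line of $g_R$ that comes from infinity with angle $x$. If it reaches the potential $t$ without meeting a precritical point, we write $\zeta\in U_R$ and denote the endpoint by $\psi_R(\zeta)$. The ray of angle $x$ is \emph{smooth} if this holds for all $t>0$. We use the following standard facts (see \cite{dh,kiwi97}).
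\begin{itemize}
\item The set $\{(R,\zeta)\mid \zeta\in U_R\}$ is open, and $\ps i_R(\zeta)$ is holomorphic on it. The map $\psi_R$ is injective modulo $2\pi i$.
\item If $\re\zeta>g^*(R)$, then $\zeta\in U_R$ and $\Phi_R(\psi_R(\zeta))=e^\zeta$.
\item If $\zeta\in U_R$, then $d\zeta\in U_R$ and $R(\psi_R(\zeta))=\psi_R(d\zeta)$.
\item If $d\zeta\in U_R$ and the curve $\psi_R(d\zeta+[0,\infty))$ contains no critical value, then $\zeta\in U_R$. We call this the \emph{lifting property}.
\end{itemize}

\subsection{Estimates near the connectedness locus}

\begin{lem}\label{l:green}
There is $r_0=r_0(d)>0$ such that, if $P\in\Mc_d$ and $|R-P|\le r\le r_0$, then:
\begin{enumerate}
\item $g_P^2$ is $1$-Lipschitz on $\C$;
\item $g_R\le C(g_P+\sqrt r)$ and $g_P\le C(g_R+\sqrt r)$;
\item every critical value of $R$ is within $Cr$ of a critical value of $P$, and $g^*(R)\le C\sqrt r$.
\end{enumerate}
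\end{lem}

\begin{proof}
The distortion theorem for univalent maps of $\C\setminus\cdisk$ \cite{pom75} gives $|\psi_P'(\zeta)|\ge 2\sinh\re\zeta$. Hence $|\nabla g_P|\le 1/(2g_P)$ in the basin of infinity, which implies (1).

Choose $r_0$ so that $|g_R-g_P|\le1/4$. Then (2) is clear where $g_P\ge1$. Let $g_P(z)<1$, and set $u_k=g_P(R^k(z))^2$. As long as $u_k<1$, the point $R^k(z)$ is in a fixed bounded set, and $|u_{k+1}-d^2u_k|\le Cr$ by (1). Therefore $|d^{-2k}u_k-u_0|\le Cr$ up to and including the first $k$ with $u_k\ge1$. For this $k$, the number $g_R(z)^2=d^{-2k}g_R(R^k(z))^2$ differs from $d^{-2k}u_k$ by a factor of at most $2$. If there is no such $k$, then $g_R(z)=0$ and $u_0\le Cr$. This proves (2).

Let $\om$ be a critical point of $R$, and let $\om_0$ be the nearest critical point of $P$. Then $|P'(\om)|\le Cr$. Factoring $P'$, we see that $|P'|\le 2^{d-1}|P'(\om)|$ on the segment $[\om_0,\om]$. Hence $|R(\om)-P(\om_0)|\le Cr$. The bound on $g^*(R)$ now follows from (1) and (2).
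\end{proof}

Until the end of Section~\ref{s:stab}, we fix $P\in\Mc_d$ and $n\ge1$, and set
\[
\La=Kd^{20n},\qquad \B=B(P,\La^{-300}),\qquad \B^*=B(P,\La^{-40}).
\]
Here $K=K(d)$ is so large that $n$, $d^{2n}$ and all constants $C$ below are smaller than $\La^{1/10}$. All periods denoted by $m$ or $\tm$ are at most $n$. By Lemma~\ref{l:green},
\begin{equation}\label{e:pot}
g_T(w)\le C\bigl(g_R(z)+|w-z|^{1/2}+\La^{-20}\bigr)\qquad\text{for } R,T\in\B^*.
\end{equation}

\begin{lem}\label{l:cauchy}
Let $R,T\in\B^*$, $k\le n$, $g_R(z)\le\La^{-1/2}$ and $|w-z|\le\La^{-1}$. Then $|(R^k)'(z)|\le\La$, and both $|T^k(w)-R^k(z)|$ and $|(T^k)'(w)-(R^k)'(z)|$ are at most $\La(|w-z|+|T-R|)$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:green}(2), the holomorphic function $(T,w)\mapsto T^k(w)$ is bounded by $C$ on the set where $|T-P|<r_0d^{-2n}$ and $g_P(w)<d^{-n}$. By Lemma~\ref{l:green}(1), this set contains the $d^{-2n}/C$-neighborhood of $\B^*\times B(z,\La^{-1})$. By the Cauchy estimates, the first and second derivatives are at most $Cd^{4n}$ on the latter product.
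\end{proof}

\subsection{Sectors around periodic rays}
A polynomial in $\B$ may have a disconnected Julia set. To apply the Koebe theorems along its rays, we need some room around them. For $j\ge1$, set
\[
S_m(j)=\{2\pi ia+t+ix\mid a\text{ is periodic of period }m,\ t>0,\ |x|\le jt\}.
\]
This union of sectors is invariant under $\zeta\mapsto d\zeta$ and under translations to the right.

\begin{dfn}\label{d:mpoint}
A point $y=\psi_R(\zeta)$ is an \emph{$m$-point of $R$} if, for some $j\in\{1,\dots,d-1\}$, we have $\zeta\in S_m(j)$ and
\[
\{\zeta'\in S_m(j+1)\mid \re\zeta'>\re\zeta/d\}\subset U_R .
\]
Its \emph{speed} is $s(y)=\re\zeta\cdot|\psi_R'(\zeta)|$, and its \emph{Koebe disk} is $D(y)=B(y,s(y)/(40d))$. The point $y$ is \emph{low} if $g_R(y)\le\La^{-3/4}$.
\end{dfn}

Distinct periodic angles of periods at most $n$ differ by at least $d^{-2n}$. Hence an $m$-point of potential at most $\La^{-1/2}$ comes from exactly one sector; the corresponding $a$ is called its \emph{angle}. For a low $m$-point $y=\psi_R(\zeta)$ with angle $a$, define the \emph{fundamental arc}
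\[
\gamma(y)=\{\psi_R(2\pi ia+\tau(\zeta-2\pi ia))\mid 1\le\tau\le d^m\}.
\]
It joins $y$ to $R^m(y)$ and consists of $m$-points with angle $a$.

\begin{lem}\label{l:koebe}
Let $y=\psi_R(\zeta)$ be an $m$-point of $R\in\B$ of potential $t\le1$.
\begin{enumerate}
\item The point $R(y)$ is an $m$-point, and $s(R(y))=|R'(y)|\,s(y)$.
\item We have $D(y)\subset\psi_R(B(\zeta,t/(10d)))$. In particular, $s(y)\le C$, the disk $D(y)$ contains no other point of the orbit of $y$, and the Koebe disks of distinct points of this orbit with potentials at most $1$ are disjoint.
\item If $y$ is low, then $\operatorname{diam}\gamma(y)\le\La s(y)$, and $\La^{-1}s(y)\le s(w)\le\La s(y)$ for all $w\in\gamma(y)$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (1) follows from $R(\psi_R(\zeta))=\psi_R(d\zeta)$. By Definition~\ref{d:mpoint}, the map $\psi_R$ is defined and univalent on $B(\zeta,t/(d+1))$. The Koebe one-quarter theorem gives the inclusion in (2). The rest of (2) holds because $0.9t<g_R<1.1t$ on $D(y)$.

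Recall that $|f''/f'|\le4/\rho$ at the center of a disk of radius $\rho$ on which $f$ is univalent. Hence the speed changes by a factor of at most $C$ when we move, at constant potential, from a point of $\gamma(y)$ to the ray of angle $a$. Along this ray, at potential $t'\ge t$, we may take $\rho=t'/2$, so that $|d\log s/d\log t'|\le 9$. Thus the speed varies along $\gamma(y)$ by a factor of at most $Cd^{9m}$. The length of $\gamma(y)$ is at most $C\int s\,d\tau/\tau\le Cmd^{9m}s(y)$.
\end{proof}

\section{Slow points}\label{s:slow}

Throughout this section, $R$ and $\tR$ belong to $\B$.

\subsection{One ray}

\begin{lem}\label{l:neutral}
Let $y$ be a low $m$-point of $R$ with $s(y)\le\La^{-20}$, and set $\mu=(R^m)'(y)$. If $|\mu|\le1+\La^{-11}$, then $|\mu-1|\le\La^{-4}$.
\end{lem}

\begin{proof}
Write $F=R^m$, $s=s(y)$, and suppose that $|\mu-1|>\La^{-4}$. Let $z_0$ be the fixed point of the affine map $w\mapsto F(y)+\mu(w-y)$, and set $X=|z_0-y|$. By Lemma~\ref{l:koebe}(3), we have $0<X\le\La^5s\le\La^{-15}$. By Lemma~\ref{l:cauchy}, for $w\in B(z_0,2X)$,
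\[
|F'(w)-\mu|\le\La^{-11},\qquad |F(w)-z_0-\mu(w-z_0)|\le\La^{-11}X .
\]
If $|\mu|\le1-\La^{-11}$, then $F$ maps the closure of $B(z_0,X)$ into itself. This is impossible since $y$ escapes.

Thus $||\mu|-1|\le\La^{-11}$. For $0\le i\le\La^{11}/10$, the displayed estimates and Lemma~\ref{l:koebe}(1) show by induction that $F^i(y)\in B(z_0,2X)$ and $s(F^i(y))\ge s/2$. These points have potentials less than $1$ by \eqref{e:pot}. The disks of radius $s/(80d)$ around them are therefore disjoint, and they lie in $B(z_0,3\La^5s)$. Comparing areas, we get $\La^{11}\le C\La^{10}$, a contradiction.
\end{proof}

We will use Hopf's chord theorem \cite{hop37}: \emph{if a plane continuum contains two points with difference $v$, then, for every integer $j\ge1$, it contains two points with difference $v/j$.}

\begin{lem}\label{l:chord}
Let $y$ be a low $m$-point of $R$ with $s(y)\le\La^{-20}$. If $p$ divides $m$, and
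\[
|R^p(y)-y|\le\La^{-5},\qquad |(R^p)'(y)-1|\le\La^{-3},
\]
then $p=m$.
\end{lem}

\begin{proof}
Write $H=R^p$, $j=m/p$, $s=s(y)$, $b=H(y)-y$ and $\theta=2\La^{-3}$. By Lemma~\ref{l:cauchy}, we have $|H'-1|\le\theta$ on $B(y,\La^{-4})$, so that
\[
|H(w)-w-b|\le\theta|w-y|\qquad\text{on }B(y,\La^{-4}).
\]
By induction, $|H^i(y)-y|\le2i|b|$ for $i\le j$, and hence $|H^j(y)-y-jb|\le j^2\theta|b|$. Since $|H^j(y)-y|\le\La s$, we obtain $j|b|\le2\La s$. Thus the vector $v=(R^m(y)-y)/j$ satisfies $|v-b|\le2\theta\La s$.

By the chord theorem, $\gamma(y)$ contains two points $w$ and $w+v$. Then
\[
|H(w)-(w+v)|\le3\theta\La s=6\La^{-2}s<\frac{s(w+v)}{40d},
\]
i.e., $H(w)\in D(w+v)$. Let $a$ be the angle of $y$. By Lemma~\ref{l:koebe}(2), the point $H(w)$ is the $\psi_R$-image of a point within $C\La^{-1/2}$ of $2\pi ia$. It is also the $\psi_R$-image of a point within $C\La^{-1/2}$ of $2\pi i\si_d^p(a)$. Since $\psi_R$ is injective modulo $2\pi i$, it follows that $\si_d^p(a)=a$. Hence $p=m$.
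\end{proof}

\subsection{Two rays}
In the next two lemmas, $y$ is a low $m$-point of $R$, the point $\ty$ is a low $\tm$-point of $\tR$, and
\begin{equation}\label{e:slow}
m\ne\tm,\qquad s(y)\le\La^{-40},\qquad |y-\ty|\le\La^{-40}.
\end{equation}
We set $p=\gcd(m,\tm)$, $k=m/p$, $\tk=\tm/p$ and $\rho=(R^p)'(y)$.

\begin{lem}\label{l:repel}
Under these assumptions,
\[
s(\ty)\le\La^{-38},\quad |R^p(y)-y|\le\La^{-35},\quad |\rho|>1+\La^{-12},\quad |(R^m)'(y)|>1 .
\]
\end{lem}

\begin{proof}
We use Lemmas~\ref{l:cauchy} and~\ref{l:koebe} repeatedly. First, $|R^m(y)-y|\le\La^{-39}$, whence $|\tR^m(\ty)-\ty|\le3\La^{-39}$. As $\tR^m(\ty)\notin D(\ty)$, we get $s(\ty)\le\La^{-38}$. Therefore $|\tR^{\tm}(\ty)-\ty|\le\La^{-37}$ and $|R^{\tm}(y)-y|\le2\La^{-37}$.

Write $y_i=R^i(y)$. For $i\le n$, both $|y_{i+m}-y_i|$ and $|y_{i+\tm}-y_i|$ are at most $2\La^{-36}$. The rotation $i\mapsto i+\tm$ modulo $m+\tm$ of the set $\{0,\dots,m+\tm-1\}$ either adds $\tm$ to some $i<m$ or subtracts $m$ from some $i\ge m$. The orbit of $0$ has at most $2n$ elements and consists of all multiples of $p$ in this set. Hence
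\begin{equation}\label{e:fw}
|y_{ip}-y|\le\La^{-35},\quad |(R^p)'(y_{ip})-\rho|\le\La^{-34}\qquad\text{for }0\le ip<m+\tm .
\end{equation}

Suppose that $|\rho|\le1+\La^{-12}$. By \eqref{e:fw} and the chain rule, $(R^m)'(y)$ and $(\tR^{\tm})'(\ty)$ are within $\La^{-33}$ of $\rho^k$ and $\rho^{\tk}$, respectively. So their moduli are at most $1+\La^{-11}$. Applying Lemma~\ref{l:neutral} to $y$ and to $\ty$, we see that $\rho^k$ and $\rho^{\tk}$ are within $2\La^{-4}$ of $1$. Since $1=ik+i'\tk$ with integers $|i|,|i'|\le n$, we get $|\rho-1|\le\La^{-3}/2$. Now Lemma~\ref{l:chord} applies both to $(R,y)$ and to $(\tR,\ty)$. It gives $m=p=\tm$, a contradiction.

Thus $|\rho|>1+\La^{-12}$. The last inequality follows from \eqref{e:fw}.
\end{proof}

\begin{lem}\label{l:cross}
Under the same assumptions, there are an $m$-point $u$ of $R$ and an $\tm$-point $\tilde u$ of $\tR$ such that
\[
g_R(u)<\La^{-1},\qquad s(u)\ge\La^{-40},\qquad |u-\tilde u|\le\La^{-200}.
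\]
\end{lem}

\begin{proof}
We first linearize. Let $T\in\B^*$. By Lemmas~\ref{l:cauchy} and~\ref{l:repel}, we have $|T^p(y)-y|\le2\La^{-35}$, and $|(T^p)'-\rho|\le2\La^{-13}$ on $B(y,\La^{-14})$. On this disk, the map $z\mapsto z-(T^p(z)-z)/(\rho-1)$ is a $\frac12$-contraction. Hence $T^p$ has a unique fixed point $x_T$ there, and $|x_T-y|\le4\La^{-23}$. Its multiplier satisfies $1+\La^{-12}/2\le|\rho_T|\le\La$.

The map $T^p$ expands distances on $B(y,\La^{-14})$, so its inverse branch maps $B(x_T,\La^{-15})$ into itself. The Koenigs coordinate, normalized to have derivative $1$ at $x_T$, is therefore univalent on this disk. Its inverse $L_T$ is defined and bounded on $B(0,\La^{-15}/4)$ and depends holomorphically on $T\in\B^*$. On the disk $W=\{|w|\le2\La^{-16}\}$, we have $|L_T'-1|\le1/2$ and
\begin{equation}\label{e:lin}
T^{pi}(L_T(w))=L_T(\rho_T^iw)\qquad\text{if }i\ge0\text{ and }\rho_T^iw\in W .
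\end{equation}
By the Cauchy estimates in $T$, we have $|L_R-L_{\tR}|\le\La^{-258}$ on $W$. Likewise, we can choose logarithms $\ell$ of $\rho_R$ and $\tilde\ell$ of $\rho_{\tR}$ with $|\ell-\tilde\ell|\le\La^{-258}$. Note also that $|\rho_R^k|\le\La$ and $|\rho_{\tR}^{\tk}|\le\La$ by Lemma~\ref{l:cauchy}.

The arcs $\alpha=L_R^{-1}(\gamma(y))$ and $\tilde\alpha=L_{\tR}^{-1}(\gamma(\ty))$ lie in $\{0<|w|<\La^{-22}\}$. By \eqref{e:lin}, the arc $\alpha$ joins a point $w$ to $\rho_R^kw$. Thus it projects to a closed curve in the torus
\[
\C^*/\rho_R^{\Z}=\C/(\ell\Z+2\pi i\Z),
\]
whose homology class has the form $(k,l)$ in the basis $\ell$, $2\pi i$. This curve is simple. Indeed, if two points of $\alpha$ differ by a factor $\rho_R^i$ with $i>0$, then $R^{pi}$ maps one point of $\gamma(y)$ to another. Comparing angles, we see that $m$ divides $pi$. Comparing potentials, we see that $pi=m$ and that the two points are the endpoints. Hence the class $(k,l)$ is primitive. In the same way, $\tilde\alpha$ gives a primitive class $(\tk,\tilde l)$ in $\C/(\tilde\ell\Z+2\pi i\Z)$.

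Identify the two tori by the real linear map
\[
\iota(\xi)=\xi+\frac{\re\xi}{\re\ell}(\tilde\ell-\ell).
\]
Since $k$ and $\tk$ are distinct positive integers, the two primitive classes are not proportional, and the curves intersect. So there is $\xi\in\C$ with $e^\xi\in\rho_R^{\Z}\alpha$ and $e^{\iota(\xi)}\in\rho_{\tR}^{\Z}\tilde\alpha$. Adding a multiple of $\ell$ to $\xi$, we may assume that $\La^{-18}\le|e^\xi|\le\La^{-17}$. Then $|\re\xi/\re\ell|\le\La^{13}$ and $|\iota(\xi)-\xi|\le\La^{-245}$.

Set $u=L_R(e^\xi)$ and $\tilde u=L_{\tR}(e^{\iota(\xi)})$. Then $|u-\tilde u|\le\La^{-200}$. By \eqref{e:lin}, these points are forward images of points of $\gamma(y)$ and $\gamma(\ty)$, respectively. So they are an $m$-point of $R$ and an $\tm$-point of $\tR$. Since $g_R(x_R)=0$, inequality \eqref{e:pot} gives $g_R(u)<\La^{-1}$. Finally,
\[
\La s(u)\ge|R^m(u)-u|\ge\tfrac12|\rho_R^k-1|\,|e^\xi|\ge\tfrac14\La^{-30}.\qedhere
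\]
\end{proof}

\section{Stability of rational rays}\label{s:stab}

\subsection{Separation of rays with distinct periods}

\begin{prop}\label{p:key}
Let $R,\tR\in\B$. Let $y$ be an $m$-point of $R$, and let $\ty$ be an $\tm$-point of $\tR$. If $g_R(y)<\La^{-1}$ and $|y-\ty|\le\La^{-200}$, then $m=\tm$.
\end{prop}

\begin{proof}
Assume that $m\ne\tm$. Both points are low by \eqref{e:pot}. If $s(y)<\La^{-40}$, replace them by the points $u$, $\tilde u$ of Lemma~\ref{l:cross}. Thus we may assume that $s(y)\ge\La^{-40}$.

Write $y_i=R^i(y)$, $\ty_i=\tR^i(\ty)$, $s_i=s(y_i)$ and $e_i=|y_i-\ty_i|$. Let $N\ge1$ be the first index for which
\[
g_R(y_N)\ge\La^{-1}\qquad\text{or}\qquad s_N\le\La^{-43}.
\]
The disks $D(y_i)$ with $i<N$ are disjoint and lie in a fixed bounded set. Comparing areas, we get $N\le\La^{87}$.

We claim that $\theta_i=e_i/s_i\le\La^{-140}$ for all $i<N$. Indeed, $\theta_0\le\La^{-160}$. As long as $e_i\le1$, Taylor's formula gives
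\begin{equation}\label{e:taylor}
e_{i+1}\le|R'(y_i)|\,e_i+C(e_i^2+\La^{-300}).
\end{equation}
Suppose that the claim holds up to $i$, where $i+1<N$. We have $s_{i+1}=|R'(y_i)|s_i>\La^{-43}$ and $s_i\le C$. Dividing \eqref{e:taylor} by $s_{i+1}$, we obtain $\theta_{i+1}\le\theta_i+C\La^{43-280}$. Summing these inequalities yields
\[
\theta_{i+1}\le\La^{-160}+C\La^{87+43-280}\le\La^{-140},
\]
and the claim follows by induction. With one more use of \eqref{e:taylor}, we conclude that $e_i\le\La^{-139}$ for all $i\le N$. Consider two cases.

(1) Let $g_R(y_N)\ge\La^{-1}$; note that $g_R(y_N)<d\La^{-1}$. By Lemma~\ref{l:green}, if $|T-P|<\La^{-3}$ and $|w-y_N|<\La^{-3}$, then
\[
g^*(T)\le C\La^{-3/2}<C^{-1}\La^{-1}\le g_T(w)\le C\La^{-1}.
\]
So $\Phi_T(w)$ is holomorphic and bounded on this set, and the Cauchy estimates give $|\Phi_R(y_N)-\Phi_{\tR}(\ty_N)|\le C\La^{-136}$. Hence the angles of $y_N$ and $\ty_N$ differ by at most $C\La^{-1}<d^{-2n}$. They must coincide, which contradicts $m\ne\tm$.

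(2) Let $g_R(y_N)<\La^{-1}$ and $s_N\le\La^{-43}$. For $i\le m$, Lemmas~\ref{l:cauchy} and~\ref{l:koebe} give $\La s_i\ge s_m\ge\La^{-1}s_0$, so $s_i\ge\La^{-42}$. Therefore $N>m$. By Lemma~\ref{l:koebe}(3), we have $s_{N-m}\le\La s_N\le\La^{-42}$. Thus $y_{N-m}$ and $\ty_{N-m}$ are low and satisfy \eqref{e:slow}. By Lemma~\ref{l:repel}, we have $|(R^m)'(y_{N-m})|>1$, that is, $s_N>s_{N-m}$. This contradicts the choice of $N$.
\end{proof}

\subsection{Exceptional periods}

\begin{lem}\label{l:sector}
Let $R\in\B$ and $m\le n$. Either $R^n(v)$ is an $m$-point of $R$ for some critical value $v$, or all rays of $R$ of period $m$ and level at most $n$ are smooth and contain no critical values.
\end{lem}

\begin{proof}
Let $Y$ be the $R^n$-image of the set of critical values. For $j=1,\dots,d$, let $t_j$ be the largest potential of a point of $Y\cap\psi_R(S_m(j)\cap U_R)$, with $t_j=0$ if there is no such point. The set $\psi_R(S_m(j)\cap U_R)$ is forward invariant, so it contains no critical value of potential greater than $t_j$. Hence, by the lifting property, if $\tau\ge t_j$ and $S_m(j)\cap\{\re\zeta>\tau\}\subset U_R$, then the same inclusion holds with $\tau/d$ in place of $\tau$. Starting from large $\tau$, we obtain
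\begin{equation}\label{e:sector}
S_m(j)\cap\{\re\zeta>t_j/d\}\subset U_R .
\end{equation}

Suppose that $t_1>0$. The numbers $t_1\le\dots\le t_d$ are potentials of points of $Y$, and $|Y|\le d-1$. So $t_j=t_{j+1}$ for some $j$. By \eqref{e:sector} for $j+1$, the point of $Y$ realizing $t_j$ is an $m$-point.

Suppose that $t_1=0$. Then the periodic rays of period $m$ are smooth and miss $Y$. A smooth ray of period $m$ and preperiod at most $n$ is mapped by $R^n$ onto one of them, so it contains no critical value. The smoothness of all these rays now follows from the lifting property by induction on the preperiod.
\end{proof}

\begin{thm}\label{t:stab}
There is a set $E=E(P,n)$ of at most $d-1$ integers with the following property. The rays of level at most $n$ whose periods are not in $E$ are smooth for all $R\in\B$, and the union of their closures moves holomorphically over $\B$. In particular, these rays land, and their landing pattern does not depend on $R\in\B$. Their closures contain no critical values of $R$.
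\end{thm}

\begin{proof}
Let $E$ be the set of all $m\le n$ such that, for some $R\in\B$ and some critical value $v$ of $R$, the point $y=R^n(v)$ is an $m$-point of $R$. By Lemmas~\ref{l:green}(3) and~\ref{l:cauchy}, such a point satisfies $g_R(y)<\La^{-1}$ and lies within $\La^{-298}$ of $P^n(v_0)$ for some critical value $v_0$ of $P$. By Proposition~\ref{p:key}, distinct elements of $E$ cannot correspond to the same $v_0$. Hence $|E|\le d-1$.

By Lemma~\ref{l:sector}, the rays in the statement are smooth and contain no critical values, for all $R\in\B$. The formula $\psi_P(\zeta)\mapsto\psi_R(\zeta)$ defines a holomorphic motion of their union. By the $\lambda$-lemma \cite{mss83}, it extends to a holomorphic motion of the closure, which is a homeomorphism for each $R$. The rays land for $P$. So they land for every $R\in\B$, with the same pattern.

It remains to consider landing points. Let $x$ be one of our angles, and let $m$ be its period. The functions
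\[
f_t(R)=\prod_{R'(\om)=0}\bigl(R(\om)-\psi_R(t+2\pi ix)\bigr),
\]
with critical points counted with multiplicity, are holomorphic and have no zeros in $\B$. By Hurwitz's theorem, their limit as $t\to0$ either has no zeros or vanishes identically. In the latter case, the polynomial function $\prod_\om(R^{n+m+1}(\om)-R^{n+1}(\om))$ vanishes on $\B$, hence everywhere. This is false for $R=z^d+b$ with large $b$.
\end{proof}

\section{Applications}\label{s:appl}

The radius of $\B$ is $K^{-300}d^{-6000n}$. Thus Theorem~\ref{t:stab} proves the first assertion of part (1) of the Main Theorem. The estimate for $\Delta$ follows by taking the largest $n$ for which $Q\in\B$; recall that $\Delta\le1$.

\subsection{Tags}
A \emph{cut} is a pair of rational rays together with their common landing point. Let $P$ be dendritic. Kiwi's semiconjugacy \cite{kiw04} is monotone, is one-to-one over (pre)periodic points, and sends the impression of each angle to its class. Hence, if a cut with angles $a$, $b$ does not contain a point $z\in J(P)$, then $G_{P,z}$ is disjoint from the chord $\overline{ab}$ and lies on the side of it that corresponds to $z$.

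\begin{lem}\label{l:dense}
Let $P$ be dendritic, and let $G\ne G'$ be convex hulls of $\sim_P$-classes. There are chords that are disjoint from $G\cup G'$, separate $G$ from $G'$, and join $\lambda(P)$-equivalent angles of arbitrarily large period.
\end{lem}

\begin{proof}
We repeat an argument from \cite[Section 2.4]{bopt14}. Let $f$ be the map induced by $\si_d$ on the quotient dendrite. Take an arc $I$ in the interior of the arc joining the points that represent $G$ and $G'$. Since $f$ has no wandering continua \cite{bl02}, there are $i\ge0$ and $k\ge1$ with $f^i(I)\cap f^{i+k}(I)\ne\varnothing$. The set $Z=\bigcup_{j\ge0}f^{i+jk}(I)$ is connected, and $\overline Z$ is a non-degenerate dendrite mapped into itself by $f^k$. As periodic points of $f$ are weakly repelling, $\overline Z$ has infinitely many periodic cutpoints \cite[Theorem 7.2.6]{bfmot}. They all belong to $Z$, because $Z$ is connected and dense in $\overline Z$.

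There are finitely many periodic angles of each period. So $I$ contains points whose classes consist of rational angles of arbitrarily large period. The convex hull of each such class has an edge separating $G$ from $G'$.
\end{proof}

\begin{cor}\label{c:sep}
If $P$ is dendritic and $G$ is the convex hull of a $\sim_P$-class, then the compact sets $V_n(G)$ decrease to $G$. If $P$ and $Q$ are dendritic and $\Delta(\lambda(P),\lambda(Q))=0$, then $\sim_P$ and $\sim_Q$ coincide.
\end{cor}

\begin{proof}
Clearly, the sets $V_n(G)$ decrease and contain $G$. A point $x\in\cdisk\setminus G$ lies in the convex hull $G'$ of another class. By Lemma~\ref{l:dense}, we can separate $G$ from $G'$ by $d$ chords with distinct periods. Any set $E$ with $|E|\le d-1$ misses one of these periods. Hence $x\notin V_n(G)$ for large $n$.

If $\Delta(\lambda(P),\lambda(Q))=0$, then at least one of these $d$ chords joins $\lambda(Q)$-equivalent angles. Thus angles that are not $\sim_P$-equivalent are not $\sim_Q$-equivalent. The converse holds by symmetry.
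\end{proof}

\begin{thm}\label{t:tags}
Let $P$ and $Q$ be dendritic polynomials of degree $d$, and let $R_\tau$, $0\le\tau\le1$, be a path from $P$ to $Q$ in $B(P,K^{-300}d^{-6000n})$. Let $z_\tau$ be a continuous path in $\C$ such that, for each $\tau$, either $z_\tau$ or $R_\tau(z_\tau)$ is a critical value of $R_\tau$. Then $G_{Q,z_1}\subset V_n(G_{P,z_0})$.
\end{thm}

\begin{proof}
Take $E=E(P,n)$, and consider a cut of $P$ of level at most $n$ whose period is not in $E$. By Theorem~\ref{t:stab}, it moves continuously with $\tau$, and neither the cut nor its image contains a critical value of $R_\tau$. So $z_\tau$ never lies on the cut and stays on one side of it. Hence $G_{Q,z_1}$ and $G_{P,z_0}$ lie on the same side of the corresponding chord. This means that $G_{Q,z_1}\subset V_{n,E}(G_{P,z_0})$.
\end{proof}

\begin{proof}[Proof of part {\rm(2)} of the Main Theorem]
The marked cubic polynomial with $\om_1^*=a$ and $P(\om_2)=b$ is $z^3+a^2(a-3z)/4+b$. Its coefficients are Lipschitz functions of $(a,b)$ on bounded sets, and dendritic polynomials form a bounded set. So, for small $c$, the straight segment from $P$ to $Q$ in these coordinates projects into $\B$. Apply Theorem~\ref{t:tags} to this path, once with $z_\tau=a_\tau$ and once with $z_\tau=b_\tau$. We obtain $\ta(Q)\subset\ta_n(P)$. The second assertion follows from Corollary~\ref{c:sep}.
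\end{proof}

Every neighborhood of $\ta(P)$ contains $\ta_n(P)$ for large $n$. Thus we recover the continuity of $\ta$ as a map to $\cml$. Theorem~\ref{t:stab} also has the following consequence for the Mandelbrot set.

\begin{cor}
If two rational parameter rays of $\Mc_2$ have levels at most $n$ and distinct periods, then their landing points are at distance at least $c\,2^{-6000n}$.
\end{cor}

\begin{proof}
On the parameter ray of angle $x$, the critical value lies on the dynamical ray of angle $x$. Take one of the landing points as $P$. If both parameter rays meet $\B$, then both periods belong to $E(P,n)$. However, $|E(P,n)|\le1$.
\end{proof}

\subsection{Sharpness}
The next two propositions prove part (3) of the Main Theorem.

\begin{prop}
There are a dendritic polynomial $P\in\Mc_d$, an integer $n$, and dendritic polynomials $Q$ arbitrarily close to $P$ such that $\lambda(P)$ and $\lambda(Q)$ differ on angles of level at most $n$ in each of $d-1$ distinct periods.
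\end{prop}

\begin{proof}
Choose small numbers $0<\eps_1<\dots<\eps_{d-1}$ so that the angles $d\eps_j$ are strictly preperiodic with distinct periods. The pairs $\Theta_j=\{\eps_j+j/d,\ \eps_j+(j+1)/d\}$ span disjoint critical chords. By \cite{bfh92}, there is $P\in\Mc_d$ whose critical points are all strictly preperiodic and for which the two rays of each $\Theta_j$ land together. This polynomial is dendritic.

By \cite{df08}, such a polynomial lies in the support of the bifurcation measure, and almost every polynomial for this measure is dendritic and has all critical orbits dense in the Julia set. Take such a $Q$ close to $P$. The two rays of $\Theta_j$ have the same image. If they landed together for $Q$, their landing point would be a preperiodic critical point, which is impossible.
\end{proof}

\begin{prop}
There is $P\in\Mc_d$ such that, for all large $n$, some $Q\in\Mc_d$ satisfies $|Q-P|\le Cd^{-2n}$ and $\Delta(\lambda(P),\lambda(Q))\ge d^{-n-d}$.
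\end{prop}

\begin{proof}
Let $P$ be the Chebyshev polynomial, $P(w+w^{-1})=w^d+w^{-d}$. Its rays of angles $\pm x$ land at $2\cos2\pi x$. For small $\eps>0$, set $Q=(1-\eps)P$. A positive rescaling of the variable makes $Q$ monic and $O(\eps)$-close to $P$ without changing angles.

The interval $[-2,2]$ contains all critical points of $Q$ and is mapped into $I=[-2+2\eps,2-2\eps]$. So $J(Q)$ is connected. The ray of angle $0$ lands at a fixed point $\beta>2$ with multiplier $d^2+O(\eps)$. Since $Q$ is even or odd, and $0<Q(z)<z$ for $2\le z<\beta$, all real periodic points other than $\pm\beta$ lie in $I$.

Fix a small disk $D$ centered at $2$. For small $\eps$, the branch $h$ of $Q^{-1}$ that fixes $\beta$ maps $D$ into itself, and $|h^k(z)-\beta|\le C(d^2-C\eps)^{-k}$ on $D$. Fix a small periodic angle $x_0>0$ and a small potential $t_0$. The rays of $P$ with angles $\pm x_0$ and the equipotential of level $t_0$ bound a neighborhood of $2$ compactly contained in $D$. By the stability of these rays \cite{gm93}, the same holds for $Q$ if $\eps$ is small. Thus, for $0\le x<x_0$, the part of the ray of angle $x$ below the potential $t_0$ lies in $D$. The map $h$ sends it into the ray of angle $x/d$: this is clear for $x=0$ and follows for other $x$ by continuity.

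Consequently, the ray of angle $x_m=1/(d^m-1)$ lands within $C(d^2-C\eps)^{-m}$ of $\beta$. Take $\eps=C_1d^{-2n}$ with a large constant $C_1$, and let $n$ be large. For $n<m\le n+d$, the landing point is then within $\eps$ of $\beta$. It is periodic, lies outside $I$, and differs from $\beta$ because all rays landing at $\beta$ have period one. So it is not real, and the rays of $Q$ with angles $\pm x_m$ land at distinct conjugate points. Hence $\lambda(P)$ and $\lambda(Q)$ differ in the $d$ periods $n+1,\dots,n+d$, and they are not $(n+d)$-close.
\end{proof}

\end{document}
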